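\documentclass[onecolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Diversity and global stability in an ecosystem with many biased traits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the model ecosystem of de Oliveira and Fontanari, $N$ species carry $p$ biased
binary traits and compete according to their similarity. Existing solutions require
either a fixed $p$ or a vanishing bias. We solve the biased model rigorously for
arbitrary growth of $p$ with $N$, outside a narrow critical window. For bias $a$,
self-interaction $u$, $p\to\infty$ and $p/N\to\alpha$, there is a sharp transition at
$u=a^2\alpha/2$. Below it the only stable equilibria are the $N$ monocultures. Above it
a single equilibrium attracts all interior trajectories, even where the fitness is not
concave, and the fraction of surviving species is asymptotic to
$(2u-a^2\alpha)\sqrt{\ln p}/\sqrt{a^2(1-a^2)p}$. We also obtain the abundance
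distribution and the threshold for full coexistence. The results persist under random
nonreciprocal interactions.
\end{abstract}

\maketitle

A basic task of theoretical ecology is to predict how many members of a large species
pool can live together, and whether the outcome depends on the initial abundances.
Models with random interactions have long served this purpose \cite{May,Diederich}.
To see how the answer depends on the composition of the pool, de Oliveira and Fontanari
\cite{OF} derived the interactions from traits. The concentrations $x_i\geq0$ obey the
replicator equations
\begin{equation}\label{rep}
\frac{dx_i}{dt}=-x_i\Big(\sum_j J_{ij}x_j-\frac1N\sum_{j,k}x_jJ_{jk}x_k\Big),
\qquad \sum_{i=1}^N x_i=N,
\end{equation}
in which a positive $J_{ij}$ means competition. We take
\begin{equation}\label{hebb}
J_{ii}=u,\qquad
J_{ij}=\frac1{2N}\Big(\sum_{\mu=1}^p\xi_i^\mu\xi_j^\mu+\sqrt p\,A_{ij}\Big)
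\quad(i\neq j),
\end{equation}
where the traits $\xi_i^\mu=\pm1$ are independent with mean $a$. The original model has
$A=0$. For fixed $p$ and $N\to\infty$, those authors found that a species with $n$
traits $+1$ reaches the concentration
\begin{equation}\label{old}
\zeta_n=1+\frac{pa(1+a)-2an}{2u+1-a^2},
\end{equation}
and that all species coexist when $\zeta_p>0$. The $\zeta_n$ average to one, so they
no longer satisfy the constraint in (\ref{rep}) once negative values are discarded.

The case $p=\alpha N$ was later studied with replicas by de Oliveira \cite{Oliveira}
and with generating functionals by Galla \cite{Galla}, and its Lotka-Volterra version
by Rozas Garcia, Crumpton and Galla \cite{Rozas}. These nonrigorous solutions concern
unbiased traits and give a number of survivors proportional to $N$. Galla also treated
the dynamics with bias, but at fixed $p$. The closest rigorous work is that of Akjouj,
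Hachem, Ma\"{\i}da and Najim \cite{Akjouj}, who found the abundance distribution of
Lotka-Volterra systems with Wishart interactions. They assume centered traits and a
self-interaction larger than the norm of the interaction matrix, and their mode of
convergence does not determine the number of survivors.

Here we allow both a bias and arbitrarily many traits. The main results are the
equilibrium (\ref{main}), its global stability, the diversity law (\ref{law}), the
coexistence probability (\ref{gumbel}) and the transition to monocultures. We show
that the dynamics selects, to leading order, the same community as a model whose
interactions have rank one. Such models are known to be solved by a threshold rule
\cite{Clarke,Kercheval}. Garnier-Brun, Benzaquen, Ciliberti and Bouchaud \cite{Garnier}
applied this rule to ecosystems and studied its sparse limit, and Eq.~(\ref{thr}) below
is their threshold equation for binomial coefficients. What is new is the reduction to
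rank one. It is not a small perturbation in the usual sense, since the discarded part
of $J$ can exceed the self-interaction in norm and destroy the concavity of the fitness
$-\sum_{ij}J_{ij}x_ix_j$.

Our argument does not need symmetric interactions, which is why we have added $A$ in
(\ref{hebb}). The pairs $(A_{ij},A_{ji})$, $i<j$, are independent of each other and of
the traits. The entries have mean zero, $|A_{ij}|\leq A_0$ for an arbitrary constant
$A_0$, and $A_{ii}=0$. Any correlation within a pair is allowed. The parameters $p$,
$u$ and $a$ may depend on $N$, subject to
\begin{equation}\label{par}
u\geq u_0,\qquad a\leq a_0<1,\qquad a\sqrt p\geq b_0
\end{equation}
for some positive constants. Thus fixed $u>0$ and $0<a<1$ are allowed with every
sequence $p$. Below, $c$ and $C$ are positive constants independent of $N$,
$s^\pm=\max(\pm s,0)$, $|\cdot|$ is the Euclidean norm, and $\Phi$ is the standard
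normal distribution function. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if
$c\leq f/g\leq C$. An event has high probability if its probability tends to one as
$N\to\infty$. Once such an event is established, we work on it.

We begin with the threshold. Let $\sigma^2=1-a^2$ and
\begin{equation}
U=2uN-a^2p,\qquad b=\frac{a\sqrt p}{\sigma},\qquad \omega=\frac{U}{N\sigma^2},
\qquad y_i=\sum_\mu\xi_i^\mu=\sigma\sqrt p\,(b+z_i).
\end{equation}
Here $U/2N$ is the excess of the self-interaction over the mean coupling. The $z_i$ are
independent copies of a standardized binomial variable $z$, whose average we denote by
$\langle\ldots\rangle$. For $U>0$ define $\Delta$ by
\begin{equation}\label{thr}
F(\Delta)\equiv\big\langle(b+z)(\Delta-z)^+\big\rangle=\omega .
\end{equation}
The function $F$ is nonpositive up to $-b$, convex beyond $-b$, and tends to infinity.
Hence $F-\omega$ changes sign exactly once, at some $\Delta>-b$. We put
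\begin{equation}
d_0=\Pr(z<\Delta),\qquad d_k=\big\langle[(\Delta-z)^+]^k\big\rangle\ \ (k\geq1),
\qquad \delta=d_1/d_0,\qquad K=Nd_0 .
\end{equation}
Until we come to the monocultures, we assume
\begin{equation}\label{hyp}
U>0,\qquad p\,(K+\ln N)/U^2\to0 .
\end{equation}
This is a strong form of May's stability criterion \cite{May}, imposed on $K$ species
rather than on all $N$. For fixed $a$ it will reduce to $U/\sqrt{p\ln N}\to\infty$.

To analyze (\ref{thr}) we use two classical facts. Hoeffding's inequality
\cite{Hoeffding} gives $\Pr(\pm z\geq s)\leq e^{-\sigma^2s^2/2}$ for $s\geq0$. So $z$ has
bounded moments, and with high probability $\max_i|z_i|\leq C\sqrt{\ln N}$ and
$\sum_iz_i^2\leq2N$. As $p\to\infty$, the moderate deviation theorem for the binomial
law \cite{Feller} gives
\begin{equation}\label{cramer}
\Pr(\pm z>s)\sim\Phi(-s)
\end{equation}
uniformly in $a\leq a_0$ and $s\leq s_p$, for any $s_p=o(p^{1/6})$. By passing to
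subsequences, it suffices to consider a dense case, $\omega/b\geq c$, and a sparse case,
$\omega/b\to0$.

In the dense case we use that $(\Delta-z)^+$ is a nonincreasing function of $z$ with
Lipschitz constant one. Its covariance with $z$ lies in $[-1,0]$, and it differs from
$d_1$ by at most $|z|+1$. The first fact gives $bd_1-1\leq\omega\leq bd_1$, whence
$d_1\geq c$ and $\omega\asymp bd_1$. The second gives $d_k\leq Cd_1^k$ for $k\leq4$,
whence $d_0\geq d_1^2/d_2\geq c$. Therefore $K\asymp N$, $\Delta\geq-C$ and
$c\leq\delta\leq C(1+|\Delta|)$.

In the sparse case, either $U\geq u_0N$, so that $\omega\geq u_0$, or $a^2p\geq u_0N$,
so that $b^2\geq u_0N$ and $\omega\geq1/N$. Either way $b\to\infty$ and
$b/\omega\leq Cb^3$. Consider a trial value $\Delta=-\kappa$ with $\kappa\to\infty$ and
$\kappa=O(\sqrt{\ln b})$. In $d_k=\int_0^\infty ks^{k-1}\Pr(z<-\kappa-s)\,ds$ we use
(\ref{cramer}) for $\kappa+s\leq p^{1/7}$ and Hoeffding's inequality beyond. This gives
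$d_k\sim k!\,\Phi(-\kappa)/\kappa^k$ and
$F(-\kappa)=(b-\kappa)d_1-d_2\sim b\,\Phi(-\kappa)/\kappa$. If $\kappa$ is a fixed
multiple of $\sqrt{2\ln(b/\omega)}$, then $F/\omega$ tends to zero when the multiple
exceeds one and to infinity when it is less than one. The actual root therefore
satisfies
\begin{equation}\label{sparse}
\kappa=-\Delta\sim\sqrt{2\ln(N/\Gamma)},\qquad \delta\sim1/\kappa,\qquad
K\sim\kappa\Gamma,\qquad\text{where }\ \Gamma=\frac{N\omega}{b}=\frac{U}{a\sigma\sqrt p}.
\end{equation}
As $\Gamma/\sqrt{\ln N}\to\infty$, we have $\kappa\leq C\sqrt{\ln N}$. We also have
$K/\ln N\to\infty$, as is seen by treating $\Gamma\geq\sqrt N$ and $\Gamma<\sqrt N$
separately. So far we have used only the part $U/\sqrt{p\ln N}\to\infty$ of (\ref{hyp}).

We now build a candidate equilibrium. Let
\begin{equation}
Z=\sum_i(\Delta-z_i)^+,\qquad U'=\sigma^2\sum_i(b+z_i)(\Delta-z_i)^+,\qquad
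\varphi_i=\frac KZ(\Delta-z_i),\qquad w_i^0=\frac{\varphi_i^+}{K}.
\end{equation}
Thus $w^0$ is a probability vector. We give species $i$ the weight
$\ell_i=1+2\varphi_i^-$, which grows with its distance above the threshold, and write
$\ell(T)=\sum_{i\in T}\ell_i$. In both cases the preceding estimates yield
$\omega\asymp bd_1$, $d_k\leq Cd_0\delta^k$ for $k\leq4$, and
$\langle(b+z)^2[(\Delta-z)^+]^2\rangle\leq C\omega^2/d_0$. So $Z$ and $U'$ have means
$K\delta$ and $U$, and relative variances at most $C/K$. With high probability,
\begin{equation}\label{emp}
Z\sim K\delta,\qquad |U'-U|\leq K^{-1/4}U,\qquad K|w^0|^2\leq C,\qquad
\max_i\ell_i\leq K,\qquad \sum_ie^{-\ell_i}\leq CK .
\end{equation}
The first three statements follow from Chebyshev's inequality, and the fourth from
$\ell_i\leq C\ln N$. The last is trivial in the dense case. In the sparse case
$e^{-\ell_i}\leq\exp[-\frac32\kappa(z_i-\Delta)^+]$. By (\ref{cramer}) and the
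concavity of $\ln\Phi$ we have $\Pr(z<\Delta+s)\leq2\Phi(\Delta)e^{5\kappa s/4}$ for
$s\geq0$. Hence these exponentials, which are independent and lie in $[0,1]$, have mean
at most $Cd_0$, and Chebyshev's inequality applies again. We also record that
\begin{equation}\label{mean}
y\cdot w^0=\frac{\sqrt p\,U'}{\sigma Z}\asymp b\sqrt p\geq c\sqrt p .
\end{equation}

The next step is to separate the part of rank one. Let $X_i$ be the vector with
components $\xi_i^\mu-y_i/p$, and let $Q_{ij}=X_i\cdot X_j$ for $i\neq j$, $Q_{ii}=0$.
Then, exactly,
\begin{equation}\label{split}
M\equiv\frac{2N}{U'}J=\frac{yy^{\mathsf T}}{pU'}+I+R,\qquad
U'R=Q+\sqrt p\,A+\mathrm{diag}\big(U-U'+a^2p-y_i^2/p\big).
\end{equation}
Since $y_i$ is an affine function of $\varphi_i$, Eq.~(\ref{mean}) gives, for any
vector $w$,
\begin{equation}\label{fit}
K(Mw)_i=\mathrm{const}-\frac{y\cdot w}{y\cdot w^0}\,\varphi_i+Kw_i+K(Rw)_i ,
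\end{equation}
with a constant that does not depend on $i$. We shall see that $R$ is harmless when
measured in the norm
\begin{equation}
\|g\|=|g|+K^{-1/2}\sum_i\sqrt{\ell_i}\,|g_i| .
\end{equation}

To this end we condition on all the $y_i$, which fixes $w^0$ and the weights. The $X_i$
are then independent and centered, and the components of each are uniformly permuted.
They are therefore negatively associated \cite{Joag}: the expectation of a product of
positive functions of distinct components, all increasing or all decreasing, is at most
the product of the expectations. Split a vector $f$ into its positive and negative
parts. The Cauchy-Schwarz inequality and Hoeffding's bound
$\mathbb E\,e^{sX_i^\mu}\leq e^{s^2/2}$ give
\begin{equation}\label{subg}
\mathbb E\,e^{f\cdot X_i}\leq
\big(\mathbb E\,e^{2f^+\cdot X_i}\;\mathbb E\,e^{-2f^-\cdot X_i}\big)^{1/2}\leq e^{|f|^2}.
\end{equation}
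We now decouple as in Ref.~\cite{RV}. For unit vectors $g,g'$, the form $g\cdot Qg'$ is
the average, over all subsets $\Lambda$ of species, of $4V\cdot V'$, where
$V=\sum_{i\in\Lambda}g_iX_i$ and $V'=\sum_{j\notin\Lambda}g'_jX_j$. These two vectors
are independent and satisfy (\ref{subg}). With $\chi$ an independent standard Gaussian
vector and $|\theta|\leq1/12$,
\begin{equation}\label{mgf}
\mathbb E\,e^{4\theta V\cdot V'}\leq\mathbb E\,e^{16\theta^2|V|^2}
=\mathbb E\,e^{\sqrt{32}\,\theta\,\chi\cdot V}\leq\mathbb E\,e^{32\theta^2|\chi|^2}
=(1-64\theta^2)^{-p/2}\leq e^{64p\theta^2}.
\end{equation}
By Jensen's inequality the same bound holds for $\mathbb E\,e^{\theta g\cdot Qg'}$.
Taking $|\theta|=\frac1{12}\min(1,\sqrt{K/p})$, and applying Hoeffding's inequality to
the independent pairs in $A$, we get
\begin{equation}\label{tails}
\Pr\big[|g\cdot Qg'|>\lambda(\sqrt{pK}+K)\big]\leq2e^{(1-\lambda/12)K},\qquad
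\Pr\big[|g\cdot Ag'|>\lambda\sqrt K\big]\leq2e^{-c\lambda^2K}.
\end{equation}
Taking instead $\theta=1/(12\sqrt p)$ shows that $w^0\cdot Qw^0\leq\sqrt{pK}\,|w^0|^2$
with high probability.

By (\ref{emp}), the number of sets $T$ with $\ell(T)\leq2K$ is at most
$e^{2K}\prod_i(1+e^{-\ell_i})\leq e^{CK}$. The unit vectors supported on such a set have
a $\frac14$-net of at most $9^{2K}$ points, and the norm of a submatrix is at most twice
the maximum modulus of its bilinear form on two such nets. We take a union bound in
(\ref{tails}) with a large constant $\lambda$. With high probability, all submatrices of
$Q$ and $A$ whose row and column sets have weight at most $2K$ then have norms at most
$C(\sqrt{pK}+K)$ and $C\sqrt K$, respectively.

We pass to arbitrary vectors by the sorting argument of compressed sensing
\cite{Candes,Rauhut}. Order the species by decreasing $|g_i|/\sqrt{\ell_i}$ and cut the
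list into blocks $T_1,T_2,\ldots$ of weight between $K$ and $2K$, the last possibly
lighter. For $i\in T_{k+1}$ we have
$|g_i|/\sqrt{\ell_i}\leq K^{-1}\sum_{j\in T_k}\sqrt{\ell_j}|g_j|$. Hence the
restrictions of $g$ to the blocks satisfy $\sum_k|g_{T_k}|\leq\sqrt2\,\|g\|$. Summing
over pairs of blocks, we find that for all $g$ and $g'$
\begin{equation}\label{bil}
|g\cdot Qg'|\leq C(\sqrt{pK}+K)\|g\|\,\|g'\|,\qquad
|g\cdot Ag'|\leq C\sqrt K\,\|g\|\,\|g'\| .
\end{equation}

Let $\varepsilon=\sqrt{pK}/U+K^{-1/4}$, which tends to zero. Since
$|a^2p-y_i^2/p|\leq2\sqrt p\,|z_i|$, we have $|R_{ii}|\leq C\varepsilon$. We claim that
$R=P+R'$, where $P$ is symmetric and positive semidefinite and
\begin{equation}\label{key}
|g\cdot R'g'|\leq C\varepsilon\|g\|\,\|g'\|,\qquad g\cdot Pg\leq C\|g\|^2,\qquad
Kw^0\cdot Pw^0\leq C\varepsilon .
\end{equation}
If $K\leq p$, take $P=0$. If $K>p$, take $P_{ij}=X_i\cdot X_j/U'$, diagonal included.
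Then $|X_i|^2\leq p\leq\varepsilon U$, which gives the first bound and, with the estimate
of $w^0\cdot Qw^0$, the third. The second follows from (\ref{bil}), because
$2u_0K\leq2uN=U+a^2p\leq2U$.

We can now locate the equilibria. Write $w=x/N$. A fixed point $w^*$ is called
saturated if no absent species can invade it, that is, if $(Mw^*)_i\geq w^*\cdot Mw^*$
for all $i$, with equality where $w_i^*>0$. These are the symmetric equilibria of the
game with payoff matrix $-M$, so at least one exists \cite{Nash}. Let $w^*$ be any of
them, and set
\begin{equation}
v=w^*-w^0,\qquad H=K|v|^2+\varphi^-\cdot w^* .
\end{equation}
Saturation implies $v\cdot Mw^*\leq0$. By (\ref{fit}), $K(M-R)w^0$ equals $\varphi^-$
plus a constant vector, and $\varphi^-\cdot w^0=0$. Thus $Kv\cdot(M-R)w^*\geq H$. Since
$P$ is positive semidefinite, $2v\cdot Pw^*\geq w^*\cdot Pw^*-w^0\cdot Pw^0$. Finally,
every probability vector obeys $\sum_i\sqrt{\ell_i}\,w_i\leq(1+2\varphi^-\cdot w)^{1/2}$.
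So $K\|w^0\|^2\leq C$, and both $K\|w^*\|^2$ and $K\|v\|^2$ are at most $C(1+H)$.
Together with (\ref{key}) these facts give
$H+\frac K2w^*\cdot Pw^*\leq C\varepsilon(1+H)$. With $\eta=\sqrt\varepsilon$, it
follows that
\begin{equation}\label{loc}
H\leq C\eta^2,\qquad Kw^*\cdot Pw^*\leq C\eta^2,\qquad
\sum_i|v_i|=2\sum_iv_i^-\leq C\eta .
\end{equation}
In the last step we used that $v_i<0$ requires $w_i^0>0$ and hence $\ell_i=1$, which by
(\ref{emp}) holds for at most $CK$ species.

This does not yet count the survivors, since many species might persist at tiny
concentrations. We therefore consider
$\psi_i=Kw_i^*-K[(Mw^*)_i-w^*\cdot Mw^*]$. Its positive part is $Kw_i^*$, and its
negative part measures how fast an absent species would decline. By (\ref{fit}),
\begin{equation}\label{psi}
\psi_i=\beta\varphi_i+\gamma-h_i,\qquad \beta=\frac{y\cdot w^*}{y\cdot w^0},\qquad
h=KRw^*,
\end{equation}
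for some number $\gamma$. The Cauchy-Schwarz inequality for $P$, with (\ref{key}) and
(\ref{loc}), gives
\begin{equation}\label{field}
|g\cdot h|\leq C\eta\sqrt K\,\|g\|\qquad\text{for all }g .
\end{equation}
By (\ref{mean}) and $\sum_iv_i=0$ we have $|\beta-1|\leq C|\sum_iz_iv_i|$. In the dense
case this is at most $C\sqrt N|v|$. In the sparse case it equals
$C(Z/K)|\varphi\cdot v|\leq C(|\varphi^+||v|+H)$. Hence $|\beta-1|\leq C\eta$ in both.
To bound $\gamma$, take $g_i=\min(w_i^0,w_i^*)$. Then $\sum_ig_i\geq\frac12$,
$\|g\|\leq C/\sqrt K$ and $0\leq g\cdot\varphi\leq K|w^0|^2\leq C$. On the support of
$g$ we have $\psi_i-\varphi_i=Kv_i$, so
$\gamma\sum_ig_i=Kg\cdot v-(\beta-1)g\cdot\varphi+g\cdot h$. Hence $|\gamma|\leq C\eta$.

Now let $B$ be the set of species with $|h_i|>\sqrt\eta\,\ell_i$. Applying
(\ref{field}) to the vector equal to the sign of $h_i$ on $B$, and to zero elsewhere,
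gives $\sqrt\eta\,\ell(B)\leq C\eta[\sqrt{K\ell(B)}+\ell(B)]$. For large $N$ we
conclude that
\begin{equation}\label{good}
\ell(B)\leq C\eta K,\qquad
|\psi_i-\varphi_i|\leq3\sqrt\eta\,(1+|\varphi_i|)\quad\text{for }i\notin B .
\end{equation}
Thus $\psi_i$ and $\varphi_i$ have the same sign unless $i\in B$ or
$|\varphi_i|\leq4\sqrt\eta$. The latter requires $|z_i-\Delta|\leq5\sqrt\eta\,\delta$.
If $p\to\infty$ this event has probability $o(d_0)$, by the central limit theorem in the
dense case, and by (\ref{cramer}) and $\Phi(-\kappa+o(1/\kappa))\sim\Phi(-\kappa)$ in
the sparse case. If $p$, $a$ and $u$ are fixed, it is eventually impossible unless the
limit of $\Delta$ is one of the $p+1$ values of $z$. Apart from such ties, the survivors
are therefore the species with $z_i<\Delta$, up to $o(K)$ exceptions. The number of
these species is binomial with mean $K\to\infty$.

It remains to show that the dynamics reaches $w^*$. Let $T$ consist of $B$ and the
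species with $\varphi_i\geq-1$. The latter have $\ell_i\leq3$, so $\ell(T)\leq CK$ by
(\ref{emp}). Outside $T$, Eq.~(\ref{good}) gives $w_i^*=0$ and $\ell_i\leq6\psi_i^-$.
For any probability vector $w$, and $g=w-w^*$, the Cauchy-Schwarz inequality on $T$ and
on its complement yields
\begin{equation}
\sum_i\sqrt{\ell_i}\,|g_i|\leq C\sqrt K\,|g|+(6\,\psi^-\cdot w)^{1/2},
\qquad\text{so that}\qquad K\|g\|^2\leq C\big(K|g|^2+\psi^-\cdot w\big).
\end{equation}
Now $KMw^*$ equals $\psi^-$ plus a constant vector. Dropping the nonnegative
contributions of $P$ and $yy^{\mathsf T}$ to $g\cdot Mg$, we obtain
\begin{equation}\label{ess}
K\,g\cdot Mw\geq K|g|^2+\psi^-\cdot w-C\varepsilon K\|g\|^2\geq\tfrac12K|g|^2 .
\end{equation}
Directions of negative curvature may exist, but they involve species far above the
threshold, whose decline outweighs the curvature. A saturated $w$ has $g\cdot Mw\leq0$,
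so $w^*$ is unique. Moreover, the relative entropy, which is the standard Lyapunov
function of evolutionary game theory \cite{Hofbauer}, satisfies
\begin{equation}
\frac d{dt}\sum_iw_i^*\ln\frac{w_i^*}{w_i}=-\frac{U'}2\,(w-w^*)\cdot Mw
\leq-\frac{U'}4|w-w^*|^2 .
\end{equation}
The entropy is nonnegative, so $|w-w^*|^2$ is integrable in time. Its derivative is
bounded, so it tends to zero.

We have proved the following. \emph{Assume (\ref{par}) and (\ref{hyp}). With high
probability Eq.~(\ref{rep}) has a unique saturated fixed point $x^*$, which is stable and
attracts every trajectory that starts with all species present. This fixed point and its
number $S$ of surviving species satisfy, in probability,}
\begin{equation}\label{main}
\frac1N\sum_i\Big|x_i^*-\frac{(\Delta-z_i)^+}{d_1}\Big|\to0,\qquad
\frac{S}{N\Pr(z<\Delta)}\to1 .
\end{equation}
\emph{For the second limit we require that $p\to\infty$, or that $p$, $a$ and $u$ be fixed
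with the limit of $\Delta$ not a value of $z$.}

Condition (\ref{hyp}) is easily checked. Suppose that $U/\sqrt{p\ln N}\to\infty$. We
found $K\leq C\Gamma$ in the dense case and $K\sim\kappa\Gamma$ in the sparse case, where
$\kappa^2\leq C\min(\ln N,\ln b)$. So $pK/U^2$ is at most $C\sqrt p/(aU)$ and
$C\kappa\sqrt p/(aU)$, respectively. For fixed $a$, condition (\ref{hyp}) is therefore
equivalent to
\begin{equation}\label{above}
\frac{2uN-a^2p}{\sqrt{p\ln N}}\to+\infty .
\end{equation}
In particular, fix $a$ and $u$, and let $p\to\infty$ with $p/N\to\alpha$, where
$0\leq\alpha<2u/a^2$. Then (\ref{sparse}) gives $\kappa\sim\sqrt{\ln p}$, and the
diversity $D=S/N$ obeys
\begin{equation}\label{law}
D\sim\frac{2u-a^2\alpha}{a\sqrt{1-a^2}}\,\sqrt{\frac{\ln p}{p}} .
\end{equation}
For $\alpha>0$ the number of survivors is thus of order $\sqrt{N\ln N}$. Their
abundances are exponentially distributed. Indeed,
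$\Phi(-\kappa-s/\kappa)\sim e^{-s}\Phi(-\kappa)$, so the number of species with
$\varphi_i>s$ is asymptotic to $Ke^{-s}$. By (\ref{good}), the fraction of survivors
with $x_i^*>s/D$ tends to $e^{-s}$ for every $s\geq0$.

We turn to the coexistence of all species, for fixed $a$ and under (\ref{above}). It
fails in the sparse case, where $S=o(N)$. In the dense case $U\geq cN\sqrt p$, so
$\eta\leq CN^{-1/8}$. Let $Y=Q+\sqrt p\,A$. We condition on $X_i$, use (\ref{subg}) for
the other species and Hoeffding's inequality for $A$, and take a union bound. With high
probability $|Y_{ij}|\leq C\sqrt{p\ln N}$ and $|(Yw^0)_i|\leq C\sqrt{p\ln N}\,|w^0|$ for
all $i,j$. By (\ref{loc}), $K|(Yw^*)_i|/U'\leq CN^{-1/8}\sqrt{\ln N}$. Equation
(\ref{psi}) then reads
\begin{equation}
\psi_i+R_{ii}\psi_i^+=\beta\varphi_i+O\big(N^{-1/8}\sqrt{\ln N}\big)
\end{equation}
uniformly in $i$, and its left side has the sign of $\psi_i$. Consequently every species
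with $|z_i-\Delta|>N^{-1/9}(1+|\Delta|)$ survives if and only if $z_i<\Delta$. We may
also rewrite (\ref{thr}) as
\begin{equation}\label{D0}
\Delta=\Delta_0-\big\langle(1+z/b)(z-\Delta)^+\big\rangle,\qquad
\Delta_0=\frac{2u-a^2p/N+1-a^2}{a\sqrt{(1-a^2)p}} ,
\end{equation}
where the average lies between $0$ and $Ce^{-c\Delta^2}$.

If either $\Delta$ or $\Delta_0$ exceeds the largest value of $z$, the two are equal. For
fixed $p$ this recovers the concentrations (\ref{old}) and the condition $\zeta_p>0$. If
instead $p/\ln^3N\to\infty$, then (\ref{cramer}) shows that
$\Pr(\max_iz_i<s)-e^{-N\Phi(-s)}\to0$ uniformly in $s$. The function $e^{-N\Phi(-s)}$
rises from $o(1)$ to $1-o(1)$ within $\sqrt{\ln N}<s<2\sqrt{\ln N}$. In that range both
$N^{-1/9}(1+s)$ and $e^{-cs^2}$ are $O(N^{-c})$, and shifts of this size change it by
$o(1)$. Hence, for $p/\ln^3N\to\infty$,
\begin{equation}\label{gumbel}
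\Pr(S=N)-\exp\big[-N\Phi(-\Delta_0)\big]\to0 .
\end{equation}
This includes the sparse case, where $\Delta_0\to0$. Full coexistence therefore sets in
at $2u-a^2p/N\sim a\sqrt{2(1-a^2)p\ln N}$. The factor $\sqrt{2\ln N}$ is the one found by
Bizeul and Najim \cite{Bizeul} for independent Gaussian interactions.

Finally we drop (\ref{hyp}) and suppose that
\begin{equation}\label{below}
2uN-a^2p\leq-3\sqrt{p\ln N}.
\end{equation}
Each sum $\sum_\mu\xi_i^\mu\xi_j^\mu$ consists of $p$ independent signs of mean $a^2$.
By Hoeffding's inequality and a union bound, with high probability $J_{ij}>u$ for all
$i\neq j$. In the monoculture of species $j$ an invader $i$ grows at rate
$N(u-J_{ij})<0$, so all $N$ monocultures are asymptotically stable. At any other fixed
point $w$, the linearization restricted to the species present has entries
$-Nw_i[J_{ij}-(Jw)_j-(J^{\mathsf T}w)_j]$ and trace $N(2w\cdot Jw-u)$. The eigenvalue
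transverse to the constraint is $Nw\cdot Jw$. The remaining eigenvalues therefore sum to
$N\sum_{i\neq j}w_iw_j(J_{ij}-u)>0$, and the fixed point is unstable. For $p=\alpha N$,
Eqs.~(\ref{above}) and (\ref{below}) place the transition at $u=a^2\alpha/2$, up to a
window of order $\sqrt{\ln N/N}$.

These results show that the unbiased theory is fragile. Take $p=\alpha N$ and any fixed
$u>0$, and let $a\to0$ with $a\sqrt N\to\infty$. Then $pK/U^2\leq C\sqrt{\ln b}/b\to0$,
so (\ref{hyp}) holds and $D\to0$. A bias just above the sampling noise of the pool thus
eliminates almost all species. The same bias stabilizes those that remain. Without bias,
and for $\alpha<1/2$, the outcome is predicted to depend on the initial state as soon as
$u<\alpha/2$ \cite{Galla}. With a fixed bias it is unique down to $u=a^2\alpha/2$. This
could not follow from concavity: for $A=0$, $\alpha<1$ and $u<\alpha/2$, any nonzero $g$
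orthogonal to the constant vector and to the $p$ trait vectors has
$g\cdot Jg=(u-\alpha/2)|g|^2<0$.

For a managed ecosystem, the model says that a bias costs more diversity when it acts on
more traits, and that the extinctions do little to undo it. Under the conditions of
(\ref{law}) the mean trait of the final population, $y\cdot w^*/p$, is
$a-(1+o(1))\sqrt{(1-a^2)\ln p/p}$. None of this depends on the symmetry of the
interactions, which the equilibrium calculation of Ref.~\cite{OF} required. For
$p=\alpha N$ the term $A$ in (\ref{hebb}) has the usual size $N^{-1/2}$ of random
couplings, and at any fixed strength it neither prevents convergence nor changes the
leading order of the diversity. Our analysis leaves open the critical window, and the
crossover $a=O(N^{-1/2})$ at $p=\alpha N$ that joins the present solution to the
unbiased one.

\end{document}
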